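\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\strong}{\mathrm{strong}}
\newcommand{\weak}{\mathrm{weak}}
\newcommand{\no}{\mathrm{no}}

\title{A Short Proof of the Minimax Rates\\ for Sparse Estimation with Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sparse regression models with two-way interactions are commonly fitted under a heredity condition. Ye and Yang determined their minimax prediction risk, using packing sets, Fano's method and a model selection oracle inequality. We give a short, self-contained proof of their theorem, under the same assumptions and with explicit constants. The lower bound comes from deleting one random element of a random support and applying the Cauchy--Schwarz inequality. This argument (i) needs no packing, volume estimate, information inequality or tail bound; (ii) covers all sparsity levels at once; and (iii) is the same for main effects and interactions, under strong, weak or no heredity. The upper bound and its adaptive version follow from the standard basic inequality for least squares, and are also proved in full.
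\end{abstract}

\noindent\textbf{MSC classification:} Primary 62C20; secondary 62J05.

\noindent\textbf{Keywords:} Minimax rate of convergence, sparsity, heredity condition, change of measure, adaptive estimation.

\section{Introduction}

Sparsity makes regression feasible when the candidate variables outnumber the observations. If at most $r$ of $K$ coefficients are non-zero and the design is well conditioned on sparse vectors, the minimax prediction risk from $n$ observations has order $\sigma^2r\log(eK/r)/n$ \citep{RWY,RT}. The usual proofs spend most of their effort on showing that the logarithm is necessary.

When products of covariates are added to the model, the admissible supports are often restricted by heredity \citep{Chipman,BTT}. An interaction may then be active only if both of its main effects are (strong heredity), or only if at least one is (weak heredity). \citet{SWJ} gave minimax lower bounds for such classes. \citet{YY} obtained matching upper and lower bounds under strong, weak and no heredity. Their main result is Theorem~\ref{thm:strong} below.

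The proofs of sparse lower bounds known to us are of two types: \emph{joint testing} and \emph{coordinatewise testing}. Joint testing compares many supports at once. Typically one constructs a packing of the sparse vectors and applies Fano's inequality \citep{YB,RWY,RH}, and this is the route of Ye and Yang. \citet{DW} removed the packing by generalizing Fano's inequality and estimating the size of a Hamming ball. Coordinatewise testing goes back to \citet{Assouad}. For sparse vectors it is usually run with independent Bernoulli coordinates \citep{ACD,BNST,Ndaoud}, and one must then account for the event that the prior leaves the sparse class. A mixture of the two types places one spike in each of $r$ blocks and solves a multiple testing problem in each block \citep{Johnstone,BMNT}.

Our proof is coordinatewise, but uses only supports of two consecutive sizes, so it never leaves the class. Take a random support of size about $r/2$ and a random element $j$ of it. An accurate estimator usually selects $j$. If $j$ is deleted from the support, it becomes a uniform choice among at least $K/2$ absent coordinates, and the estimator selects it with probability at most a small multiple of $r/K$. By Cauchy--Schwarz, this drop in probability is impossible when the likelihood ratio has second moment at most $eK/r$. That is the whole argument.

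Its two ingredients have precedents. The closest is the work on adaptive sensing of \citet[Section 4]{Castro} and \citet[Section 5.2]{TC}, who compare the coordinatewise errors of a symmetrized estimator on supports of adjacent sizes. In their setting the factor $\log(K/r)$ is absent. The Cauchy--Schwarz step is the one behind the constrained risk inequality of \citet{BL}, and \citet{DS} apply related inequalities to the bias and variance of estimators of a sparse mean. Our contribution is to combine the two into a proof of the full rate $r\log(eK/r)$ for every $1\le r\le K$. We have not found this argument in the literature.

The theorems themselves are due to Ye and Yang, apart from the explicit constants. For the upper bounds, including adaptation to unknown heredity and sparsity, they invoke an oracle inequality of \citet{Yang}. We use instead the textbook argument for Gaussian model selection \citep[see][]{BM,Giraud,RH}, and claim no novelty for it.

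Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:strong} and~\ref{sec:weak} state the minimax bounds, and Section~\ref{sec:compare} compares the proof with earlier ones. Quadratic terms and adaptation are treated in Sections~\ref{sec:quad} and~\ref{sec:adapt}. The main theorem is proved in Appendices~\ref{app:upper} and~\ref{app:lower}, and the other results in the later appendices. No proof relies on a cited result.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Model Setup}
We observe
\[
\Y=\h+\epsilon,\qquad \h=\Z\beta,\qquad \epsilon\sim N(0,\sigma^2I_n),
\]
with $\sigma>0$ known. The columns of the fixed matrix $\Z$ are $p$ covariates $\mathbf{x}_1,\dots,\mathbf{x}_p\in\mathbb{R}^n$ and their entrywise products $\mathbf{x}_i\circ\mathbf{x}_j$, $i<j$. Accordingly, $\beta=(\beta^{(1)},\beta^{(2)})$ consists of $p$ main effects and $\binom p2$ interaction effects. All dimensions may depend on $n$.

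\paragraph{Loss Function}
An estimator $\hat\h\in\mathbb{R}^n$ incurs the loss $\|\hat\h-\h\|^2/n$, where $\|\cdot\|$ is the Euclidean norm. A model $I$ is a set of columns of $\Z$. We write $V_I$ for their span, $d_I$ for its dimension and $P_I$ for the orthogonal projection onto it.

\paragraph{Heredity Conditions}
Let $\cS\in\{\strong,\weak,\no\}$. Given a set of $k$ main effects, call a pair $i<j$ \emph{eligible} if the set contains both indices ($\cS=\strong$) or at least one of them ($\cS=\weak$). For $\cS=\no$ every pair is eligible. The number of eligible pairs is
\[
K_\strong(k)=\binom k2,\qquad K_\weak(k)=k\Big(p-\frac{k+1}2\Big),\qquad K_\no(k)=\binom p2 .
\]
The class $B_0(r_1,r_2;\cS)$ consists of the vectors $\beta$ with at most $r_1$ non-zero main effects and at most $r_2$ non-zero interactions, each of them eligible for the support of $\beta^{(1)}$. As in \citet{YY}, $r_1\ge2$ and $r_2\ge1$ are integers. Let $\cI^\cS_{k_1,k_2}$ be the collection of models made of $k_1$ main effects and $k_2$ interactions eligible for them. It has $\binom p{k_1}\binom{K_\cS(k_1)}{k_2}$ members.

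\paragraph{Minimax Risk}
We study
\[
\cM(\cS)=\inf_{\hat\h}\ \sup_{\beta\in B_0(r_1,r_2;\cS)}\frac1nE\|\hat\h-\Z\beta\|^2 .
\]
The rates are expressed through
\[
\xi^K_r=r\Big(1+\log\frac Kr\Big),\qquad 0<r\le K.
\]
This function is at least $r$, is nondecreasing in each argument, and satisfies $\xi^{tK}_{tr}=t\xi^K_r$ for $t>0$. For integers, $\log\binom Kr\le\xi^K_r$, because $\binom Kr\le K^r/r!\le(eK/r)^r$.

\section{Minimax Rate of Convergence under Strong Heredity}\label{sec:strong}

\subsection{Assumption}

The lower bounds use the same condition on the design as \citet{YY}.

\paragraph{Sparse Riesz Condition (SRC)}
There are constants $b_1,b_2>0$ such that
\begin{equation}\label{eq:src}
b_1\|\beta\|\le\frac1{\sqrt n}\|\Z\beta\|\le b_2\|\beta\|
\end{equation}
whenever $\beta^{(1)}$ has at most $2r_1$ and $\beta^{(2)}$ at most $2r_2$ non-zero entries.

\medskip
In particular, \eqref{eq:src} applies to every coordinate vector and to the difference of any two members of $B_0(r_1,r_2;\cS)$.

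\subsection{Minimax Rate}

Let $\hat I$ minimize $\|\Y-P_I\Y\|^2$ over $I\in\cI^\strong_{r_1,r_2}$. Here and below, ties are broken in a fixed order.

\begin{thm}[Ye and Yang, Theorem 3.1]\label{thm:strong}
Let $r_1\le p$ and $r_2\le K=\binom{r_1}2$. For every design,
\begin{equation}\label{eq:upper}
\cM(\strong)\le\sup_{\beta\in B_0(r_1,r_2;\strong)}\frac1nE\|P_{\hat I}\Y-\Z\beta\|^2
\le\frac{32\sigma^2}n\big(\xi^p_{r_1}+\xi^K_{r_2}\big).
\end{equation}
Under the SRC,
\begin{equation}\label{eq:lower}
\cM(\strong)\ge\frac{b_1^2}{40b_2^2}\,\frac{\sigma^2}n\big(\xi^p_{r_1}\vee\xi^K_{r_2}\big).
\end{equation}
\end{thm}

\begin{rem}
Ye and Yang state \eqref{eq:upper} with an unspecified universal constant, and \eqref{eq:lower} with an unspecified constant depending on $b_1$ and $b_2$. They also assume $r_1+r_2\le n$, which our proof does not use.
\end{rem}

\section{Minimax Rate of Convergence under Weak Heredity and No Heredity}\label{sec:weak}

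For the other two classes, only the number of eligible pairs changes in the proof.

\begin{thm}[Ye and Yang, Theorem 4.1]\label{thm:weak}
Let $r_1\le p$ and $r_2\le r_1p$. Under the SRC,
\[
\frac{b_1^2}{160b_2^2}\,\frac{\sigma^2}n\big(\xi^p_{r_1}\vee\xi^{r_1p}_{r_2}\big)
\le\cM(\weak)\le\frac{32\sigma^2}n\big(\xi^p_{r_1}+\xi^{r_1p}_{r_2}\big).
\]
\end{thm}

\begin{thm}[Ye and Yang, Theorem 4.2]\label{thm:no}
Let $r_1\le p$ and $r_2\le K=\binom p2$. Under the SRC,
\[
\frac{b_1^2}{40b_2^2}\,\frac{\sigma^2}n\big(\xi^p_{r_1}\vee\xi^K_{r_2}\big)
\le\cM(\no)\le\frac{32\sigma^2}n\big(\xi^p_{r_1}+\xi^K_{r_2}\big).
\]
\end{thm}

\section{Comparisons and Insights}\label{sec:compare}

\subsection{Detailed Comparison of Proofs}

Once the main effects are fixed, estimating the interactions is an ordinary problem with $r$ non-zero coefficients out of $K$. Any proof of the ordinary sparse lower bound is therefore a candidate for proving \eqref{eq:lower}, and we compare with these as well as with the original.

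\paragraph{Packing and Fano's inequality}
\citet{YY} first reduce to $r\le K/2$. They build a packing greedily, bound its size through a ratio of binomial coefficients, and quote the local entropy bound of \citet{YB}. The textbook version \citep[Chapter 4]{RH} uses a random packing and a Chernoff bound, followed by Fano's inequality.

\paragraph{Fano's inequality without packing}
The shortest earlier proof that we know is in \citet[Section 3.1]{DW}. It needs a distance-based Fano inequality, a bound on mutual information, and an estimate of the fraction of sparse sign vectors in a Hamming ball. It yields $r\log(K/r)$, so the case of $r$ close to $K$ requires a supplement.

\paragraph{Product priors}
A Bernoulli prior reduces the problem to two-point tests, as our proof does. Returning to the sparse class takes a truncation argument and a binomial tail bound. This leaves a remainder term \citep{BNST} that exceeds the main term for small $r$. A block prior avoids the remainder, but needs a lower bound for locating one spike among $\lfloor K/r\rfloor$ positions, a step that combines the blocks, and a separate treatment of $r$ close to $K$ \citep[see][Section 2.1]{BMNT}.

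\medskip
The proof in Appendix~\ref{app:lower} has none of these steps. After the usual rounding of the estimator to a nearest hypothesis, it counts the pairs (support, element) in two ways and applies Cauchy--Schwarz to one Gaussian likelihood ratio.

\subsection{Implications}

\begin{enumerate}
\item The logarithm has a simple source. The same bound on the number of errors is spread over about $r/2$ present coordinates and over at least $K/2$ absent ones. The second moment of the likelihood ratio may therefore be as large as a constant times $K/r$.
\item Any two distributions that we compare differ by a multiple of one column of $\Z$. Hence $b_2$ can be replaced, in all the lower bounds, by the largest column norm of $\Z/\sqrt n$.
\end{enumerate}

\section{Extension to Quadratic Models}\label{sec:quad}

Append the columns $\mathbf{x}_i\circ\mathbf{x}_i$ to $\Z$, and allow at most $r_3$ of their coefficients $\beta^{(3)}$ to be non-zero, where $1\le r_3\le p$. Under strong or weak heredity, a square may be active only if its main effect is. Assume that \eqref{eq:src} holds whenever the three blocks have at most $2r_1$, $2r_2$ and $2r_3$ non-zero entries. This is the setting of \citet[Section 6]{YY}.

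\begin{thm}\label{thm:quad}
Up to universal constant factors, the bounds on $\cM(\strong)$ and $\cM(\weak)$ in Theorems~\ref{thm:strong} and~\ref{thm:weak} hold in the quadratic model. So do the bounds on $\cM(\no)$ in Theorem~\ref{thm:no}, with $\xi^p_{r_1\vee r_3}$ in place of $\xi^p_{r_1}$.
\end{thm}

\section{Adaptation to Heredity Conditions and Sparsity Indices}\label{sec:adapt}

When $\cS$, $r_1$ and $r_2$ are unknown, Ye and Yang select a model by the ABC criterion of \citet{Yang}. Fix positive constants $\pi_0,\pi_\strong,\pi_\weak,\pi_\no$ with sum one, and let $\pi_*$ be the smallest. One candidate is the full model, with complexity $C_I=\log(1/\pi_0)$. The others are the models $I\in\cI^\cS_{k_1,k_2}$, for each $\cS$, $1\le k_1\le p\wedge n$ and $0\le k_2\le m:=K_\cS(k_1)\wedge n$, with
\begin{equation}\label{eq:complexity}
C_I=\log\frac1{\pi_\cS}+\log(p\wedge n)+\log(m\vee1)+\log\big|\cI^\cS_{k_1,k_2}\big|.
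\end{equation}
A model listed more than once counts as several candidates. These are the complexities of Ye and Yang, with $m\vee1$ written for $m$ so that the logarithm is defined when $m=0$. Let $\hat I$ minimize
\[
\|\Y-P_I\Y\|^2+\sigma^2(2d_I+\lambda C_I).
\]

\begin{thm}[Ye and Yang, Theorem 7.1]\label{thm:adapt}
Let $\lambda\ge4$. Put $\bar K=\binom{r_1}2$, $r_1p$ or $\binom p2$ according as $\cS=\strong$, $\weak$ or $\no$. For every design, every $\cS$, and all $r_1\le p\wedge n$ and $r_2\le\bar K\wedge n$,
\[
\sup_{\beta\in B_0(r_1,r_2;\cS)}\frac1nE\|P_{\hat I}\Y-\Z\beta\|^2
\le\frac{c\sigma^2}n\Big[\operatorname{rank}(\Z)\wedge\big(\xi^p_{r_1}+\xi^{\bar K}_{r_2}\big)\Big],
\]
where $c=5\{7+2\lambda+\lambda\log(1/\pi_*)\}$.
\end{thm}

\begin{rem}
The range $\lambda\ge4$ contains the range $\lambda\ge5.1/\log2$ of the original statement.
\end{rem}

\appendix

\section{Proof of the upper bound in Theorem~\ref{thm:strong}}\label{app:upper}

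\begin{lem}\label{lem:upper}
Consider $N$ models with $d_I\le d$, where $d\ge1$, and suppose that $\h\in V_I$ for one of them. If $\hat I$ minimizes $\|\Y-P_I\Y\|$ among them, then
\[
E\|P_{\hat I}\Y-\h\|^2\le16\sigma^2(d+\log N).
\]
\end{lem}

\begin{proof}
Let $\sigma^2W_I$ be the squared length of the projection of $\epsilon$ onto $V_I+\mathbb{R}\h$. Then $W_I$ is chi-squared with at most $d_I+1$ degrees of freedom, so $Ee^{W_I/4}\le2^{(d+1)/2}\le e^d$.

The error $u=P_{\hat I}\Y-\h$ lies in $V_{\hat I}+\mathbb{R}\h$. By the choice of $\hat I$,
$\|\epsilon-u\|=\|\Y-P_{\hat I}\Y\|\le\|\Y-\h\|=\|\epsilon\|$. Squaring gives
\[
\|u\|^2\le2\langle\epsilon,u\rangle\le2\sigma\|u\|\sqrt{W_{\hat I}},
\qquad\text{so}\qquad \|u\|^2\le4\sigma^2\max_IW_I .
\]
By Jensen's inequality, $E\max_IW_I\le4\log\sum_IEe^{W_I/4}\le4(d+\log N)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:upper}]
Let $\beta\in B_0(r_1,r_2;\strong)$. Enlarge its support first to $r_1$ main effects, which keeps its interactions eligible, and then to $r_2$ eligible interactions. This gives a model $I\in\cI^\strong_{r_1,r_2}$ with $\h\in V_I$. Apply Lemma~\ref{lem:upper} with $d=r_1+r_2$ and $N=\binom p{r_1}\binom K{r_2}$. Both $d$ and $\log N$ are at most $\xi^p_{r_1}+\xi^K_{r_2}$.
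\end{proof}

\section{Proof of the lower bound in Theorem~\ref{thm:strong}}\label{app:lower}

\subsection{A Bound for One Set of Coordinates}

For a set $T$ of coordinates, let $\mathbf 1_T$ be its indicator vector.

\begin{lem}\label{lem:lower}
Assume the SRC. Let $A$ be a set of $K$ coordinates and let $1\le r\le K$ be an integer. Suppose that, for some $\beta^0$, the class $B_0(r_1,r_2;\cS)$ contains $\beta^0+a\mathbf 1_T$ for all $a>0$ and all $T\subseteq A$ with $|T|\le r$. Then
\[
\cM(\cS)\ge\frac{b_1^2}{40b_2^2}\,\frac{\sigma^2}n\,\xi^K_r .
\]
\end{lem}

\subsection{Proof of \eqref{eq:lower}}

Apply Lemma~\ref{lem:lower} twice. First take $\beta^0=0$, let $A$ be the $p$ main effects, and put $r=r_1$. Then let $\beta^0$ be the indicator of the first $r_1$ main effects, let $A$ be the $\binom{r_1}2$ pairs eligible for them, and put $r=r_2$. \qed

\subsection{Proof of Lemma~\ref{lem:lower}}

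Define $a>0$ by $nb_2^2a^2=\sigma^2\log(eK/r)$. For $T\subseteq A$ with $|T|\le r$, put $\h_T=\Z(\beta^0+a\mathbf 1_T)$, and let $\PP_T$ and $E_T$ refer to $\Y\sim N(\h_T,\sigma^2I_n)$.

Take any estimator $\hat\h$ with maximal risk $R$ over the class, and let $\h_{\hat T}$ be the nearest to $\hat\h$ of the vectors $\h_T$. The SRC and the triangle inequality give
\[
nb_1^2a^2\,|\hat T\triangle T|\le\|\h_{\hat T}-\h_T\|^2\le4\|\hat\h-\h_T\|^2 .
\]
Hence $E_T|\hat T\triangle T|\le H:=4R/(b_1^2a^2)$ for every $T$. By the choice of $a$, it suffices to show that $H\ge r/10$.

Put $s=\lceil r/2\rceil$. Among all pairs $(T,j)$ with $j\in T\subseteq A$ and $|T|=s$, choose one uniformly. Let
\[
\alpha=\text{the average of }\PP_T(j\in\hat T),\qquad
\gamma=\text{the average of }\PP_{T\setminus\{j\}}(j\in\hat T).
\]
Given $T$, the index $j$ is uniform on the $s\ge r/2$ elements of $T$. Under $\PP_T$, the expected number of these that $\hat T$ omits is at most $H$. Given $T\setminus\{j\}$, the index $j$ is uniform on the other $K-s+1\ge K/2$ elements of $A$. Under $\PP_{T\setminus\{j\}}$, the expected number of these that $\hat T$ includes is at most $H$. Therefore
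\begin{equation}\label{eq:count}
1-\alpha\le\frac{2H}r,\qquad \gamma\le\frac{2H}K .
\end{equation}

The means of $\PP_T$ and $\PP_{T\setminus\{j\}}$ differ by $v=a\Z\mathbf 1_{\{j\}}$, and $\|v\|^2\le nb_2^2a^2$. Under $\PP_{T\setminus\{j\}}$, the likelihood ratio $d\PP_T/d\PP_{T\setminus\{j\}}=\exp\{(\langle v,\epsilon\rangle-\|v\|^2/2)/\sigma^2\}$ thus has second moment $e^{\|v\|^2/\sigma^2}\le eK/r$. By Cauchy--Schwarz,
\[
\PP_T(j\in\hat T)^2\le\frac{eK}r\,\PP_{T\setminus\{j\}}(j\in\hat T).
\]
Average over $(T,j)$. The average of the left side is at least $\alpha^2$, so \eqref{eq:count} gives $\alpha^2\le eK\gamma/r\le2eH/r$. If $H<r/10$, we would have both $\alpha>4/5$ and $\alpha^2<e/5<(4/5)^2$, which is impossible. \qed

\section{Proof of Theorem~\ref{thm:weak}}

Put $K=K_\weak(r_1)$ and $r=r_2\wedge K$. No member of the class has more than $K$ interactions, so $B_0(r_1,r_2;\weak)=B_0(r_1,r;\weak)$. Apply Lemma~\ref{lem:upper} to $\cI^\weak_{r_1,r}$ as in the proof of \eqref{eq:upper}. Apply Lemma~\ref{lem:lower} as in the proof of \eqref{eq:lower}, the second time with sparsity $r$ and the $K$ pairs that are now eligible. This gives \eqref{eq:upper} and \eqref{eq:lower} for $\cM(\weak)$, with interaction term $\xi^K_r$.

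Since $2\le r_1\le p$, we have $r_1p/4\le r_1(p-1)/2\le K\le r_1p$. As $r_2\le r_1p$, it follows that $r_2/4\le r\le r_2$. The homogeneity and monotonicity of $\xi$ now give
\begin{equation}\label{eq:weak}
\tfrac14\,\xi^{r_1p}_{r_2}=\xi^{r_1p/4}_{r_2/4}\le\xi^K_r\le\xi^{r_1p}_{r_2},
\end{equation}
and the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:no}}

For the upper bound, apply Lemma~\ref{lem:upper} to $\cI^\no_{r_1,r_2}$ as in the proof of \eqref{eq:upper}. For the lower bound, apply Lemma~\ref{lem:lower} with $\beta^0=0$, once to the $p$ main effects with $r=r_1$ and once to the $\binom p2$ interactions with $r=r_2$. \qed

\section{Proof of Theorem~\ref{thm:quad}}

The earlier lower bounds persist, because setting $\beta^{(3)}=0$ recovers the earlier classes. Under strong or weak heredity, add to each candidate model the squares of its $r_1$ main effects. In Lemma~\ref{lem:upper} this leaves $N$ unchanged and at most doubles $d$.

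Under no heredity, add $r_3$ squares in all possible ways. This increases $d+\log N$ by at most $2\xi^p_{r_3}$. The proof of Lemma~\ref{lem:lower} uses \eqref{eq:src} only for coordinate vectors and differences of members of the class, so it holds for the enlarged design. Taking $\beta^0=0$, $A$ the $p$ squares and $r=r_3$ gives the matching lower bound with $\xi^p_{r_3}$. Finally, $\xi^p_{r_1}\vee\xi^p_{r_3}=\xi^p_{r_1\vee r_3}$. \qed

\section{Proof of Theorem~\ref{thm:adapt}}

We repeat the proof of Lemma~\ref{lem:upper}, with the same $u$ and $W_I$ and with the penalty $q_I=2d_I+\lambda C_I$. We have $C_I\ge0$. Since $k_2$ takes $m+1\le2(m\vee1)$ values in \eqref{eq:complexity}, we also have $\sum_Ie^{-C_I}\le2$.

Let $J$ be any candidate with $\h\in V_J$. The choice of $\hat I$ gives $\|\epsilon-u\|^2+\sigma^2q_{\hat I}\le\|\epsilon\|^2+\sigma^2q_J$. Moreover,
$2\langle\epsilon,u\rangle\le2\sigma\|u\|\sqrt{W_{\hat I}}\le\frac45\|u\|^2+\frac54\sigma^2W_{\hat I}$. Since $\lambda\ge4$, these inequalities imply
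\[
\frac{\|u\|^2}{5\sigma^2}\le q_J+\max_I\Big(\frac54W_I-2d_I-4C_I\Big).
\]
Now $Ee^{5W_I/16}\le(8/3)^{(d_I+1)/2}\le e^{(d_I+1)/2}$. By Jensen's inequality, the expected maximum is at most
\[
4\log\sum_Ie^{-C_I-d_I/2}\,Ee^{5W_I/16}\le4\log(2\sqrt e)<5 .
\]
Thus
\begin{equation}\label{eq:oracle}
E\|u\|^2\le5\sigma^2(2d_J+\lambda C_J+5).
\end{equation}

Taking $J$ to be the full model gives $E\|u\|^2\le c\sigma^2\operatorname{rank}(\Z)$ when the rank is positive. When the rank is zero, $u=0$.

Next put $K=K_\cS(r_1)$, $r=r_2\wedge K$ and $\Psi=\xi^p_{r_1}+\xi^K_r\ge1$. As in the proof of \eqref{eq:upper}, some $J\in\cI^\cS_{r_1,r}$ has $\h\in V_J$, and it is a candidate because $r_1,r\le n$. We have $d_J\le\Psi$. Since $\log p\le\xi^p_1\le\xi^p_{r_1}$ and likewise $\log K\le\xi^K_r$, we also have $C_J\le\log(1/\pi_*)+2\Psi$. So \eqref{eq:oracle} gives $E\|u\|^2\le c\sigma^2\Psi$. Finally, $\xi^K_r\le\xi^{\bar K}_{r_2}$, by \eqref{eq:weak} under weak heredity and with equality otherwise. \qed

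\end{document}
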